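\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Move}{\textsc{Move}}
\newcommand{\Fill}{\textsc{Fill}}
\newcommand{\Make}{\textsc{Make}}
\newcommand{\Join}{\textsc{Join}}
\newcommand{\Free}{\textsc{Free}}
\newcommand{\New}{\textsc{New}}
\newcommand{\Discard}{\textsc{Discard}}

\begin{document}
\title{Coin Flips Can Replace Mark Bits in Fibonacci Heaps at No Asymptotic Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A Fibonacci heap keeps one mark bit per node to decide how far a decrease-key propagates. Karger suggested flipping a coin instead. Li and Peebles showed that delete-min then has expected amortized cost $\Theta(\log^2 s/\log\log s)$ over $s$ operations, and that periodic rebuilding lowers this only to $\Theta(\log^2 n/\log\log n)$ on heaps of $n$ items.

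We show that this loss can be avoided. If the coins propagate rank decreases rather than cuts, then delete-min has the optimal expected amortized cost $O(\log n)$ and every other operation costs $O(1)$, with no rebuilding. This solves an open problem of Kaplan, Tarjan, and Zwick, who proposed the rule. For Karger's heap, we prove that the cost of delete-min is $\Theta(\min\{\sqrt n,\ \log n\log s/\log\log s\})$ for all $n\le s$. We also find the leading constant in the theorem of Li and Peebles: the worst sequence of $s$ operations causes $(\frac14+o(1))\,s\log^2 s/\log\log s$ links in expectation. Finally, we show that the $O(\log n)$ bound needs the coins to be private. Against an adversary who sees them, the tight bound is $\Theta(\min\{\sqrt n,\ \log n\sqrt{\log s}/\log\log s\})$.
\end{abstract}

\section{Introduction}

Many data structures keep small counters that tell them when to repair themselves. Randomness offers a tempting substitute. Instead of making a repair after every second disturbance, one can make it after each disturbance with probability one half, and store nothing.

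The mark bit of a Fibonacci heap \cite{FT} is such a counter. It records that a node has lost one child, so that the node can be cut from its parent when it loses a second. This keeps ranks logarithmic. Karger proposed replacing the bit with a coin and conjectured that delete-min would stay logarithmic. Li and Peebles \cite{LP} disproved the conjecture. They showed that a request sequence fixed in advance can repeat an unlikely experiment until it succeeds and then keep the result, without ever seeing a coin.

In this paper, we show that this attack depends on the coins being allowed to remove edges. When the coins only lower ranks, the request sequence determines the lifetime of each edge as soon as the edge is made. We deduce that the rank $\rho$ of the root of an $n$-item heap satisfies
\[
\E[2^{\rho}]\le n .
\]
This is the relation between rank and size in a binomial tree. Mark bits guarantee it only with the golden ratio in place of $2$. We then return to Karger's heap and determine precisely how much it loses.

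\subsection{Related Work}

Our account of the unpublished work of Karger and of Price follows \cite{LP}. Karger proved an $O(\log^2 s)$ bound for delete-min, where $s$ is the number of operations. Price improved this to $O(\log^2 s/\log\log s)$ and matched it using an adversary who sees the coins.

Li and Peebles \cite{LP} proved the upper bound $O(\log n\log s/\log\log s)$, where $n$ is the heap size, and noted that $O(\sqrt n)$ follows from \cite{FSST}. Using fixed request sequences, they proved the lower bound $\Omega(\log^2 s/\log\log s)$ when $n$ is unrestricted, and $\Omega(\sqrt n)$ when $s$ is unrestricted. They also obtained $\Theta(\log^2 n/\log\log n)$ for a version that rebuilds itself. To our knowledge, that was the best bound in terms of $n$ for a Fibonacci heap with coins in place of marks.

Kaplan, Tarjan, and Zwick \cite{KTZ} showed that a Fibonacci heap with marks can cascade rank decreases instead of cuts. In Section~6 of their paper they proposed stopping this cascade with a coin, and left open whether the result is as efficient as a Fibonacci heap in expectation. The data structure in our main theorem is theirs, and our contribution is its analysis. We also adapt their notion of an active child.

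Several deterministic heaps attain the Fibonacci bounds through other balance conditions, among them thin heaps \cite{KT} and rank-pairing heaps \cite{HST}. The question here is whether a rule that consults only a coin can do the same.

\subsection{Terminology}

Adapting the names in \cite{KTZ}, we call Karger's structure the \emph{cutting heap} and the randomized structure of Kaplan, Tarjan, and Zwick the \emph{cascading heap}. Request sequences start with no items. Keys are real numbers, and ties are broken by a fixed order on the items, so we treat keys as distinct. An item that is deleted and inserted again counts as a new item.

An \emph{oblivious} adversary fixes its requests in advance. An \emph{adaptive} adversary sees all past coins. Since keys are distinct, the answers returned by a heap do not depend on its coins. Hence any program that sees only these answers is oblivious, once we condition on its own randomness.

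Unless we say otherwise, an adversary makes at most $s$ requests, at most $d$ of which are delete-mins, and no heap ever holds more than $n$ items. We assume $2\le n\le s$ and $s\ge16$. We say that delete-min has expected amortized cost $O(f)$ if the expected total cost is always $O(s+df)$. We say that it has cost $\Omega(f)$ if some adversary, free to choose $d$, forces expected total cost $\Omega(sf)$. Logarithms are binary, and
\[
L=\log s,\qquad
R=\frac{\log n\,\bigl(\log s-\frac12\log n\bigr)}{\log\log s},\qquad
Q=\frac{\log n\,\sqrt{\log s}}{\log\log s}.
\]
Note that $R=\Theta(\log n\log s/\log\log s)$.

\subsection{Our Contributions}

We determine the expected amortized cost of delete-min for both heaps, both kinds of adversary, and all $n$ and $s$. The other operations cost $O(1)$ throughout.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{l|cc}
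 & oblivious & adaptive\\ \hline
cascading heap & $\Theta(\log n)$ & $\Theta(\min\{\sqrt n,Q\})$\\
cutting heap & $\Theta(\min\{\sqrt n,R\})$ & $\Theta(\min\{\sqrt n,R\})$
\end{tabular}
\end{center}

The upper bound in the top left entry is our main result. It answers the question of \cite{KTZ}, and it replaces the $O(\log^2 n/\log\log n)$ of the modified heap in \cite{LP} by a bound that matches the sorting lower bound. The top right entry shows that obliviousness cannot be dropped.

In the bottom row, the upper bound was known up to a constant factor, and what is new is the oblivious lower bound for every pair $(n,s)$. We also sharpen both sides. Whenever $\log n/\log\log s\to\infty$, the worst-case expected number of links is $(\frac12+o(1))sR$. Taking $n=s$ gives the leading constant in the main theorem of \cite{LP}.

\subsection{Roadmap}

Section~\ref{sec:defs} defines the two heaps and collects facts common to both. Section~\ref{sec:logn} proves the $O(\log n)$ bound. Sections~\ref{sec:cut-ub} and~\ref{sec:cut-lb} give the upper and lower bounds for cutting heaps. Section~\ref{sec:adaptive} treats cascading heaps against an adaptive adversary, and Section~\ref{sec:conclusion} lists what remains open. Three routine proofs are in the appendix.

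\section{Background}\label{sec:defs}

Both heaps store their items in heap-ordered trees. Each node $u$ has a \emph{rank} $\rho(u)$, initially $0$. To \emph{link} two roots is to make the one with the larger key, the \emph{loser}, a child of the other, the \emph{winner}. A \emph{fair} link joins two roots of equal rank and raises the winner's rank by one. Its \emph{level} is their common rank before the link. A \emph{naive} link joins any two roots and changes no rank.

The heaps share the following steps.
\begin{itemize}
\item Insert adds a new root, and merge unites two sets of roots.
\item Delete-min removes the smallest root and makes its children roots. It then performs fair links until all roots have distinct ranks. We call these roots the \emph{survivors}.
\item Decrease-key on a root only changes its key. On a non-root $x$, it also runs a \emph{cascade} and then cuts $x$ from its parent, making $x$ a root. The cascade first \emph{visits} the parent of $x$. A visit to $y$ lowers $\rho(y)$ by one if it is positive. If $y$ is a root, the cascade ends. Otherwise a fair coin is flipped \emph{at} $y$. On a \emph{stop} the cascade ends, and on a \emph{pass} it visits the parent of $y$.
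\end{itemize}

The cutting heap also cuts every node at which a coin passes. It makes no naive links, so the rank of a node is its number of children. The cascading heap cuts only $x$, and it ends every operation by joining its roots into one tree with naive links. Our results hold for every order of linking that does not depend on future coins.

The \emph{cost} of a request is one plus its numbers of links, visits, and survivors. This is proportional to the running time when the table that matches equal ranks is cleared by walking through the survivors.

Call a non-root $v$ a \emph{fair child} if it was attached to its current parent by a fair link, and let $\ell(v)$ be the level of that link. A fair child is \emph{active} if no coin at it has passed since that link. In a cutting heap every child is active. The following is a form of the standard rank invariant \cite{FT,KTZ}.

\begin{lem}\label{lem:active}
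In either heap, between requests, every node $u$ has distinct active children $v_0,\dots,v_{\rho(u)-1}$ with $\ell(v_i)\ge i$ for all $i$. In particular, $u$ has at least $\rho(u)$ children.
\end{lem}

\begin{proof}
We maintain such a list. When $u$ wins a fair link, append the loser. A decrease-key cuts or deactivates at most one child of $u$, and if it does so, it visits $u$. When a visit lowers $\rho(u)$, remove that child if it is on the list, and otherwise remove the last entry. The remaining entries can only move to smaller indices. \qed
\end{proof}

The next lemma reduces costs to ranks. It is proved in the appendix.

\begin{lem}\label{lem:cost}
In either heap, let $V$ be the total number of visits. Let the $j$th delete-min remove a node of rank $\rho_j$ and leave $\sigma_j$ survivors. Then $\E[V]\le2s$, the number of fair links is at most $s+V+\sum_j\rho_j$, and the total cost is both
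\[
O\Bigl(s+V+\sum_j(\rho_j+\sigma_j)\Bigr)\qquad\text{and}\qquad O(s+V+d\sqrt n).
\]
\end{lem}

Our lower bounds finish as those of \cite{LP,KTZ} do. A heap is in a \emph{bad state of order $m$} if it is a single tree whose root has exactly $m+1$ children, of ranks $0,1,\dots,m$.

\begin{lem}\label{lem:loop}
If either heap is in a bad state of order $m$, then one insert and one delete-min can force $m+1$ links and return it to a bad state of order $m$.
\end{lem}

\begin{proof}
Insert an item whose key is the second smallest in the heap, and delete the minimum. At each step exactly one pair of roots has equal rank, so the new item wins links at levels $0,1,\dots,m$ in turn. \qed
\end{proof}

\section{An \texorpdfstring{$O(\log n)$}{O(log n)} Upper Bound}\label{sec:logn}

This section proves our main result.

\begin{thm}\label{thm:main}
Every fixed sequence of $s$ requests on cascading heaps has expected cost $O(s+\sum_j\log n_j)$, where $n_j$ is the size of the heap to which the $j$th delete-min is applied.
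\end{thm}

No logarithmic bound holds for every outcome of the coins, and a union bound over time would bring in $s$. We therefore fix one moment and bound an exponential moment of the ranks at that moment. Call a node \emph{loose} if it is not a fair child, that is, if it is a root or was attached by a naive link.

\begin{lem}\label{lem:moment}
Fix a request sequence and a heap that exists after request $T$. Let $U$ be its set of items, which does not depend on the coins. At that time,
\[
\E\Bigl[\,\sum_{u\in U\text{ loose}}2^{\rho(u)}\Bigr]\le |U| .
\]
\end{lem}

\begin{proof}[of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:moment}]
The node removed by the $j$th delete-min is loose just before that request, so $\E[2^{\rho_j}]\le n_j$. Just after the request, the survivors are loose and have distinct ranks, so $\E[2^{\sigma_j}-1]\le n_j-1$. By Jensen's inequality, $\E[\rho_j]$ and $\E[\sigma_j]$ are at most $\log n_j$. Now apply Lemma~\ref{lem:cost}. \qed
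\end{proof}

The largest rank of a survivor also has expectation at most $\log n_j$. So the theorem covers the implementation in \cite{KTZ}, which scans the table up to that rank.

\subsection{Proof of Lemma~\ref{lem:moment}}

By Lemma~\ref{lem:active}, a large rank requires active children of large level. Such a child may since have lost much of its own rank. The next lemma says that this loss is offset by the small probability of having stayed active.

\begin{lem}\label{lem:edge}
In the setting of Lemma~\ref{lem:moment}, every $v\in U$ satisfies, after request $T$,
\[
\E\bigl[2^{\ell(v)}\ind\{v\text{ is active}\}\bigr]\le
\E\bigl[2^{\rho(v)}\ind\{v\text{ is a fair child}\}\bigr].
\]
\end{lem}

\begin{proof}[of Lemma~\ref{lem:moment} assuming Lemma~\ref{lem:edge}]
By Lemma~\ref{lem:active}, every $u\in U$ satisfies
\[
2^{\rho(u)}=1+\sum_{i<\rho(u)}2^i\le 1+\sum_{v\text{ active child of }u}2^{\ell(v)} .
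\]
Sum over $u$, take expectations, and apply Lemma~\ref{lem:edge}. This gives
\[
\E\Bigl[\,\sum_{u\in U}2^{\rho(u)}\Bigr]\le |U|+\E\Bigl[\,\sum_{v\in U\text{ fair child}}2^{\rho(v)}\Bigr].
\]
Ranks are less than $|U|$, so both sides are finite. Subtract the last term. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:edge}]
Flip in advance an independent coin for each pair of an item $y$ and a request. It is used if the cascade of that request needs a coin at $y$.

For $t\le T$, let $E_t$ be the event that $v$ is a fair child after request $T$ and that its edge to its parent was made in request $t$. These events partition the event that $v$ is a fair child, so it suffices to prove the inequality on each of them.

In a cascading heap, the edge from $v$ to a parent $u$ disappears exactly when the key of $v$ is decreased or $u$ is deleted. The request sequence fixes when these things happen, because it determines the item that each delete-min removes. Thus $E_t$ holds if and only if $v$ loses a fair link in request $t$, and none of the requests $t+1,\dots,T$ decreases the key of $v$ or deletes the winner. In particular, \emph{$E_t$ is determined by the execution of the first $t$ requests}.

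Condition on such an execution for which $E_t$ holds. This fixes $\ell(v)$, which is the rank of $v$ after request $t$. Condition also on all later coins at items other than $v$. The later coins at $v$ remain independent and fair.

From now through request $T$, no node is a root while it lies in the subtree of $v$. So the subtree gains no nodes, and it changes only when a decrease-key cuts off part of it. Its shape at every time is therefore fixed. A decrease-key on $x$ visits $v$ exactly when $x$ is a proper descendant of $v$ and the coins at all nodes strictly between them pass. Hence the conditioning fixes the set of requests among $t+1,\dots,T$ that visit $v$. Let $D$ be its size.

After request $T$ we have $\rho(v)=\max\{\ell(v)-D,0\}$. Also, $v$ is active exactly when its coins in these $D$ requests are all stops, which has probability $2^{-D}$. The conditional expectation on the left is therefore $2^{\ell(v)-D}\le2^{\rho(v)}$. \qed
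\end{proof}

Markov's inequality turns Lemma~\ref{lem:moment} into a tail bound.

\begin{cor}
At any fixed point of a fixed request sequence, however long, the root of an $n$-item cascading heap has rank at least $\log n+x$ with probability at most $2^{-x}$.
\end{cor}

The proof does not use the naive links. Theorem~\ref{thm:main} therefore also holds for Karger's forest with a single change: a node at which a coin passes stays where it is. The coin may also be biased. If it stops with a constant probability $q\in(0,1)$, replace the base $2$ by $\lambda=\min\{2,1/q\}$, and use $\lambda^\rho\le1+\sum_{i<\rho}\lambda^i$ and $q^D\le\lambda^{-D}$.

\section{A Sharp Upper Bound for Cutting Heaps}\label{sec:cut-ub}

In a cutting heap the event $E_t$ depends on later coins, and the argument above breaks down. Here we prove the bound that holds instead. In this section $o(1)$ refers to $s\to\infty$ and is uniform in $n$.

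\begin{thm}\label{thm:cut-ub}
Against an adaptive adversary, the expected number of links made by cutting heaps is at most
\[
3s+d\,\bigl((1+o(1))R+O(L)\bigr).
\]
The expected amortized cost of delete-min is $O(\min\{\sqrt n,R\})$.
\end{thm}

As in \cite{LP}, say that a non-root $v$ is \emph{missing} $\ell(v)-\rho(v)$ children. Li and Peebles bound the largest number of children that any node is missing. To get the right constant, we bound for each $k$ how many nodes are missing $k$ or more.

\begin{lem}\label{lem:missing}
There is a random integer $Y\ge0$ with $\E[Y]=O(\log L)$ such that, after every request and for every $k\ge1$, at most $s2^{Y-k}$ nodes are missing $k$ or more children.
\end{lem}

\begin{proof}
Let $X_k$ count the stops in the whole execution for which the next $k-1$ coins at the same node exist and are also stops. If a node is missing $k$ or more children, then its last $k$ coins were stops, so there are at most $X_k$ such nodes. Each request contains at most one stop, so $\E[X_k]\le s2^{1-k}$.

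Let $Y$ be the least nonnegative integer such that $X_k\le s2^{Y-k}$ for all $k$. Fix an integer $y\ge0$. If $X_k\le s2^{y-k}$ holds for $k=\lfloor L\rfloor+y+1$, then $X_k=0$ for this and all larger $k$. Markov's inequality and a union bound give $\Pr[Y>y]\le(L+y+1)2^{1-y}$. Hence $\E[Y]=\sum_{y\ge0}\Pr[Y>y]=O(\log L)$. \qed
\end{proof}

\begin{lem}\label{lem:maxrank}
The largest rank in the whole execution has expectation at most $(1+o(1))R+O(L)$.
\end{lem}

\begin{proof}
Let $g=\lceil L/\log L\rceil$, $\eta=\log n/\log g$, and $h=\lfloor\eta\rfloor$. For $0\le i\le h$, put $k_i=\lfloor L+Y-i\log g\rfloor+1$. Then $k_i\ge1$, and by Lemma~\ref{lem:missing} at most $g^i$ nodes are missing $k_i$ or more children.

Suppose that after some request a heap has a node of rank $\theta_0$. Define $\theta_{i+1}=\theta_i-(g+1)-k_i$, and suppose that $\theta_{h+1}\ge0$. We show by induction that for each $i\le h+1$ this heap has at least $g^i$ nodes of rank at least $\theta_i$. Given $g^i$ such nodes, Lemma~\ref{lem:active} supplies $(g+1)g^i$ children of level at least $\theta_i-(g+1)$. At most $g^i$ of them are missing $k_i$ or more children, and the rest have rank at least $\theta_{i+1}$. This completes the induction, which contradicts $g^{h+1}>n$.

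So $\theta_{h+1}<0$. Using $h(h+1)\ge\eta^2-\eta$, we obtain
\begin{align*}
\theta_0&<(h+1)(L+Y+g+2)-\tfrac12h(h+1)\log g\\
&\le\eta\,\bigl(L-\tfrac12\log n+Y+g+2\bigr)+O(L+Y).
\end{align*}
This bound does not depend on the request. Take expectations, and use $\log g=(1-o(1))\log L$, $\E[Y]+g+2=o(L)$, and $L-\frac12\log n\ge L/2$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cut-ub}]
Lemmas~\ref{lem:cost} and~\ref{lem:maxrank} give the number of links and an amortized cost of $O(\min\{\sqrt n,R+L\})$. If $n\ge L$, then $L\le2R$. If $n<L$, then $\sqrt n=O(L/\log L)=O(R)$. In both cases the term $L$ can be dropped. \qed
\end{proof}

\section{The Matching Lower Bound}\label{sec:cut-lb}

We now show that an oblivious adversary attains the bounds of Theorem~\ref{thm:cut-ub}.

\begin{thm}\label{thm:cut-lb}
For all $n\le s$ there is a fixed sequence of at most $s$ requests, on a cutting heap of at most $n$ items, whose expected cost is $\Omega(s\min\{\sqrt n,R\})$. If $\log n/\log\log s\to\infty$, its expected number of links is at least $(\frac12-o(1))sR$.
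\end{thm}

At most half of all requests are delete-mins. So the two theorems together give the following.

\begin{cor}
If $\log n/\log\log s\to\infty$, the worst-case expected number of links in a cutting heap is $(\frac12+o(1))sR$ for either kind of adversary. With no restriction on the heap size, it is $(\frac14+o(1))\,s\log^2s/\log\log s$.
\end{cor}

A \emph{staircase of order $m$} is a forest with exactly $m+1$ roots, of ranks $0,\dots,m$. The main step is to build one using few items and few requests.

\begin{lem}\label{lem:build}
Let $K,w_0,\dots,w_{h-1}$ be positive integers. Put
\[
m=\sum_{i<h}w_i,\qquad P_i=\prod_{j<i}(w_j+1),\qquad N=(m+1)P_h .
\]
There is a fixed request sequence of length at most $2K(m+2)^2\sum_{i<h}2^{w_i}P_h/P_i$ that turns an empty cutting heap into a staircase of order $m$ with probability at least $1-Ne^{-K}$. The heap ends with at most $N$ items and never has more than $N+1$.
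\end{lem}

In the appendix we choose the parameters and obtain the next lemma.

\begin{lem}\label{lem:params}
For $n$ larger than an absolute constant, the parameters of Lemma~\ref{lem:build} can be chosen so that $N+2\le n$, the length is $O(s/L^2)$, the failure probability is at most $s^{-1/3}$, and $m=\Omega(\min\{\sqrt n,R\})$. If $\log n/\log\log s\to\infty$, then also $m\ge(1-o(1))R$.
\end{lem}

\begin{proof}[of Theorem~\ref{thm:cut-lb} assuming Lemmas~\ref{lem:build} and~\ref{lem:params}]
For bounded $n$ the claim is trivial. Otherwise, build the staircase, insert two items smaller than all others, and perform a delete-min. With probability at least $1-s^{-1/3}$, the heap is now in a bad state of order $m$. Spend the remaining requests on $s/2-O(s/L^2)$ repetitions of Lemma~\ref{lem:loop}. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:build}}

We use the retry device of \cite{LP}: lend subtrees to a node, link it, and take the subtrees back, in such a way that failure restores the old state and success is permanent. Two things are different here. Each success uses up a single small tree, rather than one tree of every small rank. And the number of subtrees lent grows with the rank, so that the frequent experiments are the likely ones.

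Put $m_i=\sum_{j<i}w_j$, and let \emph{block} $i$ consist of the ranks $m_i,\dots,m_{i+1}-1$. We choose every request on the assumption that all earlier subroutines have succeeded, in which case the forest is known exactly. The only items we delete are minima that have just been inserted, so the sequence remains legal after a failure.

\paragraph{The subroutine $\Move(r)$.}
Let $r$ lie in block $i$, and let $a=m_i$. The subroutine requires two roots of rank $a$, one root of each rank $a+1,\dots,r$, at most one root of each other rank, and no root of rank above $m$. Let $v$ be one of the roots of rank $a$. Among the other roots, let $x_j$ be the one of rank $j$, if it exists, and let $u=x_r$. The \emph{goal state} is the starting forest with one new edge, which makes $v$ a child of $u$.

Let $b\ge r$ be largest such that $x_a,\dots,x_b$ all exist. Decrease the keys of $v$ and $u$ so that $u$ is the smallest item and $v$ is the second smallest. Then repeat the following round $K2^{r-a}$ times.
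\begin{enumerate}
\item Insert a new minimum and delete it.
\item For each $j\in\{a,\dots,b\}\setminus\{r\}$, decrease the key of $x_j$, keeping it above that of $v$.
\end{enumerate}

Suppose a round begins in the starting state. In step 1 there is only one pair of equal rank at a time, so the links are forced. First $v$ beats $x_a,\dots,x_{r-1}$, then $u$ beats $v$, and then $u$ beats $x_{r+1},\dots,x_b$. Step 2 makes every $x_j$ with $j\ne r$ a root again, with its subtree unchanged. The only coins flipped are at $v$. With probability $2^{-(r-a)}$ they are all stops, and we reach the goal state. Otherwise $v$ is cut, and we return to the starting state.

Suppose instead that a round begins in the goal state. In step 1, $u$ beats $x_{r+1},\dots,x_b$. Step 2 undoes these links and flips no coin. So the goal state is permanent, and $\Move(r)$ fails with probability at most $e^{-K}$. Its length is at most $2+K2^{w_i-1}(m+2)\le K2^{w_i}(m+2)$.

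\paragraph{The subroutine $\Fill(r)$.}
Here $0\le r\le m$. The subroutine requires the roots to have distinct ranks, all at most $m$, that include $0,\dots,r-1$ but not $r$. It adds $r$ to this set of ranks and leaves the ranks distinct.

First insert an item. If $r=0$, we are done. Otherwise let $r-1$ lie in block $i$. Put $r_j=m_{j+1}-1$ for $j<i$, put $r_i=r-1$, and run
\[
\Move(r_0),\dots,\Move(r_i),\quad\text{followed by}\quad\Fill(r_0),\dots,\Fill(r_i).
\]
The inserted item is a second root of rank $m_0=0$. For $j<i$, $\Move(r_j)$ uses up the second root of rank $m_j$, vacates rank $r_j$, and creates a second root of rank $m_{j+1}$. So each $\Move$ finds its requirement satisfied. After the last one, the ranks are distinct, rank $r$ is present, and the vacant ranks below $r$ are exactly $r_0<\dots<r_i$. The recursive calls fill these from the bottom up, so their requirements hold too. The recursion ends because every $r_j<r$.

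\paragraph{The whole sequence.}
Run $\Fill(0),\dots,\Fill(m)$. If every $\Move$ succeeds, the result is a staircase of order $m$. A $\Move$ in block $i$ attaches a tree of rank $m_i$. By induction, between subroutines every tree whose root has rank $m_i+j$, where $0\le j\le w_i$, has exactly $(j+1)P_i$ nodes. So the final forest has at most $N$ nodes, and the heap never has more than $N+1$.

Each $\Move$ in block $i$ gives a different node $v$ a permanent parent. The subtree of $v$ has $P_i$ nodes and never changes afterwards. Distinct subtrees of equal size are disjoint, so there are at most $N/P_i$ such calls. The total length is therefore at most
\[
N+\sum_{i<h}\frac N{P_i}\,K2^{w_i}(m+2)\le2K(m+2)^2\sum_{i<h}2^{w_i}\frac{P_h}{P_i}.
\]
Each $\Move$ makes one edge of the final forest, so there are at most $N$ calls in all. A union bound gives the failure probability. \qed

\section{Going from Oblivious to Adaptive Adversaries}\label{sec:adaptive}

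One would like Theorem~\ref{thm:main} to hold even when the coins are public. It does not, although for large heaps cascading remains better than cutting.

\begin{thm}\label{thm:ad-ub}
Against an adaptive adversary, delete-min in a cascading heap has expected amortized cost $O(\min\{\sqrt n,Q\})$.
\end{thm}

\begin{thm}\label{thm:ad-lb}
For all $n\le s$, an adaptive adversary can force a cascading heap to incur expected cost $\Omega(s\min\{\sqrt n,Q\})$.
\end{thm}

The reason for the square root in $Q$ is as follows. An adversary can afford to wait for about $\log s$ lucky coins in a row. In a cutting heap it can do so separately for each child of a node. In a cascading heap a failure lowers the rank of the parent, so the children must share one lucky run. Taking about $w$ from the rank of each of $w$ children uses about $w^2$ coins.

\subsection{Proof of Theorem~\ref{thm:ad-ub}}

Let $w=\lceil\sqrt{32\ln s}\,\rceil$, so that $w\ge4$. Name the items by their order of insertion. A \emph{trial} of $u$ is a coin flipped at a child of $u$. For each $u$, the trials form an initial segment, of length at most $s$, of a sequence of independent fair coins.

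Call the execution \emph{good} if, for every $u$, any $C$ consecutive trials of $u$ that contain $F$ passes satisfy $C\le4F+w^2$. A violation needs $C>w^2$ and $F<C/4$. For a given item and interval, Hoeffding's inequality bounds its probability by $e^{-C/8}\le s^{-4}$. So the execution is good with probability at least $1-1/s$.

\begin{lem}\label{lem:window}
In a good execution, between requests, every node $u$ of rank $\rho\ge w$ has at least $w/2$ children of rank at least $\rho-3w$.
\end{lem}

\begin{proof}
Consider the period from the last link that raised the rank of $u$ from $\rho-w$ to $\rho-w+1$, inclusive, to the present. After that link the rank stays above $\rho-w$, so every visit to $u$ in this period lowers it.

Suppose $u$ wins $A$ fair links in the period and $M$ of them are still in place. All have level at least $\rho-w$. Suppose also that $u$ has $C$ trials in the period, of which $F$ are passes. Each of the other $A-M$ links was undone by a decrease-key on the loser, which visited $u$. Each pass caused a further visit. Hence $w\le A-(A-M)-F$, that is, $M\ge w+F$.

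Every visit to one of the $M$ remaining children since its link produced a trial of $u$. So the total rank that these children have lost is at most
\[
C\le4F+w^2\le w(F+w)\le wM .
\]
At least $M/2\ge w/2$ of them have therefore lost at most $2w$ each. \qed
\end{proof}

By induction on $j$, a node of rank at least $3wj$ in a good execution has at least $(w/2)^j$ nodes in its subtree. So all ranks are $O(w+w\log n/\log w)=O(\sqrt L+Q)$. By Lemma~\ref{lem:cost}, any execution costs $O(V+s\sqrt n)$, so those that are not good add $O(s)$ to the expectation. The same lemma now gives an amortized cost of $O(\min\{\sqrt n,\sqrt L+Q\})$. If $n\ge\sqrt L$, then $\sqrt L\le2Q$. Otherwise $\sqrt n<L^{1/4}=O(Q)$. \qed

\subsection{Proof of Theorem~\ref{thm:ad-lb}}

We keep the heap \emph{at rest}: its root $z$ has key $0$ and rank $0$, and all other keys are positive. The children of $z$, and their subtrees, are called \emph{free}. The next lemma, proved in the appendix, lets us handle free trees one pair at a time.

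\begin{lem}\label{lem:tools}
Each of the following can be done to a cascading heap at rest with $O(1)$ requests and $O(1)$ temporary items, leaving it at rest and changing no other free tree.
\begin{itemize}
\item $\Free(x)$: run a cascade from the parent of $x\ne z$, and make $x$ free.
\item $\Join(x,y)$: given free nodes of equal positive rank, make $x$ win a fair link against $y$.
\item $\Discard(x)$: delete a free node that has no children.
\item $\New$: create a free tree with two nodes and rank $1$.
\end{itemize}
\end{lem}

Let $w=\lfloor\sqrt L\rfloor$. We define a subroutine $\Make(r)$. Given free trees $x_1,\dots,x_{r-1}$ of ranks $1,\dots,r-1$, it creates a new free tree of rank $r$ and leaves the shapes and ranks of the existing free trees as they were.

$\Make(1)$ is $\New$. For $r\ge2$, let $a=\max\{1,r-w\}$. First create $v_i=\Make(\min\{i,a\})$ for $i=1,\dots,r-1$. Then make an \emph{attempt}: let $u=\New$, and do the following for $i=1,\dots,r-1$.
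\begin{enumerate}
\item Call $\Join(v_i,x_j)$ for $j=a,\dots,i-1$. Now $v_i$ and $u$ both have rank $i$.
\item Call $\Join(u,v_i)$.
\item Call $\Free(x_j)$ for $j=a,\dots,i-1$. This restores the shape and rank of $v_i$.
\item If a coin at $v_i$ passed in step 3, abandon the attempt. To do so, free all children of $u$, and discard $u$ and the leaf that was created with it.
\end{enumerate}
An abandoned attempt leaves every $v_i$ and $x_j$ free and intact. So we can try again without repeating the recursive calls, and we do so until an attempt is completed. Then $u$ has rank $r$. An attempt takes $O(r^2)$ requests and needs $\binom{r-a}2\le w^2/2$ stops. The expected number of attempts is thus at most $2^{w^2/2}\le\sqrt s$.

Let $m$ and $h$ be positive integers with $m\le hw$. Insert $z$, create $x_r=\Make(r)$ for $r=1,\dots,m$, and insert one more item with a positive key. The heap is now in a bad state of order $m$.

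Let $S_r$ be the size of the tree that $\Make(r)$ returns. Then $S_1=2$ and $S_r=2+\sum_{i=1}^{r-1}S_{\min\{i,a\}}$. By induction, $S_r\le2m^{\lceil(r-1)/w\rceil}\le2m^h$ for $r\le m$. So the heap never has more than $2m^{h+1}+O(1)$ items. Each call of $\Make$ contributes two nodes to the final heap, so there are at most $m^{h+1}$ calls. The expected number of requests is therefore $O(m^{h+3}\sqrt s)$.

We may assume that $n$ exceeds a large constant. If $n\ge L^{32}$, take $h=\lfloor\log n/(32\log L)\rfloor$ and $m=hw$. Then $m=\Omega(Q)$ and $m\le L^2$, so $m^{h+3}\le L^{8h}\le n^{1/4}$. If $n<L^{32}$, then $Q=O(w)$, and we take $h=1$ and $m=\min\{w,\lfloor\sqrt n/2\rfloor\}$.

In both cases $m=\Omega(\min\{\sqrt n,Q\})$, the heap has fewer than $n$ items, and the expected length is $O(s^{3/4})$. By Markov's inequality, the construction ends within $s/2$ requests with probability at least $1/2$. If it does, spend the remaining requests on Lemma~\ref{lem:loop}. Otherwise, halt. \qed

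\section{Conclusion}\label{sec:conclusion}

Private coins can replace the mark bits of a Fibonacci heap with no asymptotic loss, provided that they control ranks and not cuts. When they control cuts, or are public, there is a loss, and we have determined its order for all $n$ and $s$. We have not found the leading constant for cutting heaps when $n$ is polylogarithmic in $s$, or for cascading heaps against an adaptive adversary. Our methods also leave open the three deterministic stopping rules proposed in \cite{KTZ}.

\begin{thebibliography}{FSST86}

\bibitem[FSST86]{FSST}
M.~L. Fredman, R.~Sedgewick, D.~D. Sleator, and R.~E. Tarjan.
The pairing heap: A new form of self-adjusting heap.
\emph{Algorithmica}, 1(1):111--129, 1986.

\bibitem[FT87]{FT}
M.~L. Fredman and R.~E. Tarjan.
Fibonacci heaps and their uses in improved network optimization algorithms.
\emph{J. ACM}, 34(3):596--615, 1987.

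\bibitem[HST11]{HST}
B.~Haeupler, S.~Sen, and R.~E. Tarjan.
Rank-pairing heaps.
\emph{SIAM J. Comput.}, 40(6):1463--1485, 2011.

\bibitem[KT08]{KT}
H.~Kaplan and R.~E. Tarjan.
Thin heaps, thick heaps.
\emph{ACM Trans. Algorithms}, 4(1), 2008.

\bibitem[KTZ14]{KTZ}
H.~Kaplan, R.~E. Tarjan, and U.~Zwick.
Fibonacci heaps revisited.
arXiv:1407.5750, 2014.

\bibitem[LP15]{LP}
J.~Li and J.~Peebles.
Replacing mark bits with randomness in Fibonacci heaps.
In \emph{Proc. ICALP}, 2015. arXiv:1407.2569.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:cost}}

\begin{proof}
Whatever the past, a cascade makes at most two visits in expectation, so $\E[V]\le2s$.

Consider the sum of all ranks. It starts at $0$, and by Lemma~\ref{lem:active} it ends at most $s$. A fair link raises it by one, a visit lowers it by at most one, and the $j$th deletion lowers it by $\rho_j$. This bounds the number of fair links. The $j$th delete-min makes at most $\sigma_j$ naive links, and any other request makes at most one. The first bound on the cost follows.

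For the second bound we cap the ranks, in the spirit of \cite{FSST}. Let $b=\lceil\sqrt n\,\rceil$. The same argument applied to $\sum_u\min\{\rho(u),b\}$ shows that at most $s+V+db$ fair links have level below $b$. The loser of any other fair link has at least $b$ children and keeps them until the end of that delete-min. So each delete-min makes at most $n/b$ such links. Finally, the survivors have distinct ranks, so $\binom{\sigma_j}2\le n$. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:params}}

\begin{proof}
Take $K=\lceil L\rceil$. Once $N\le n$ is known, the failure probability is at most $se^{-L}\le s^{-1/3}$. Let $H=\log n/\log L$, so that
\[
R=HL-\tfrac12H^2\log L\qquad\text{and}\qquad HL/2\le R\le HL .
\]
Let $H_0\ge10$ be a sufficiently large constant.

Suppose $H\ge H_0$. Take
\[
h=\lfloor H\rfloor-9,\qquad w_i=\lfloor L-(h-i+8)\log L\rfloor .
\]
Since $(h+9)\log L\le\log n\le L$, we have $1\le w_i\le L-1$. Hence $m+2\le L^2$ and $P_h/P_i\le L^{h-i}$. It follows that $N+2\le L^{h+3}\le n$ and $2^{w_i}P_h/P_i\le sL^{-8}$. The length is at most $2KL^4\cdot h\cdot sL^{-8}=O(s/L^2)$. As $h\log L\le L$ and $H-10\le h\le H$,
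\[
m\ge hL-\tfrac12h^2\log L-O(L)\ge R-O(L)\ge\bigl(1-O(1/H)\bigr)R .
\]
This is at least $R/2$ if $H_0$ is large enough, and it is $(1-o(1))R$ if $H\to\infty$.

Suppose $H<H_0$, so that $R=O(L)$. Take $h=1$ and $m=w_0=\lfloor\frac12\min\{\sqrt n,L\}\rfloor$. Then $m=\Omega(\min\{\sqrt n,R\})$ and $N+2=(m+1)^2+2\le n$. The length is $O(L^4\sqrt s)=O(s/L^2)$. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tools}}

\begin{proof}
For $\Free(x)$, decrease the key of $x$ to a smaller positive value. Then $x$ is cut and loses a naive link to $z$. A visit to $z$ leaves its rank at $0$.

For $\Join(x,y)$, insert an item $t$ with key $-1$. It becomes the root, with $z$ as its only child. Decrease the keys of $x$ and $y$ to positive values, that of $x$ being the smaller. These cascades visit only $z$ and $t$, which have rank $0$. The children of $t$ are now $z$, $x$, and $y$. Delete $t$. The only possible fair link is between $x$ and $y$, and afterwards $x$ loses a naive link to $z$.

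For $\Discard(x)$, decrease the key of $x$ to $-1$. It becomes the root, with $z$ as its only child. Delete it.

For $\New$, insert an item with key $-1$, insert three items with positive keys, and perform a delete-min. This releases four roots of rank $0$, of which $z$ is the smallest. In any order of fair links, $z$ reaches rank $2$ and gains two children: a single node $x$, and the root of a two-node tree of rank $1$. Call $\Free(x)$ and then $\Discard(x)$. Each visits $z$ once, which returns its rank to $0$. \qed
\end{proof}

\end{document}
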